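# Direct Sum Decomposition of Polynomials in Small Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial is a direct sum if a linear change of variables turns it into a sum of polynomials in disjoint sets of variables. The known efficient tests for this property rely on ordinary derivatives, and they can fail when the characteristic is at most the degree. We remove this restriction over finite fields. Given a black box for $f\in\mathbb F_q[x_1,\ldots,x_n]$ of degree at most $d$, we solve the following two problems in randomized time polynomial in $n$, $d$ and $\log q$:

- (i) Find a direct sum decomposition over $\mathbb F_q$ with the largest possible number of summands.
- (ii) Compute the largest possible number of summands over the algebraic closure, even though the summands may require an extension of exponential degree.

No homogeneity, smoothness or genericity is assumed. Both algorithms rest on a reduction to the orthogonal decomposition of bilinear forms twisted by powers of Frobenius.

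## 1 Introduction

Let $f(x_1,\ldots,x_n)$ be a polynomial of degree at most $d$ over a field $\mathbb F_q$ of characteristic $p$. After subtracting a constant, we assume that $f(0)=0$. We look for an invertible matrix $A$ such that
$$f(Ax)=f_1(x_{I_1})+\cdots+f_r(x_{I_r}),\tag{1}$$
where $I_1,\ldots,I_r$ partition $\{1,\ldots,n\}$ into nonempty sets. This is called a direct sum, or Thom–Sebastiani, decomposition. Throughout, (1) is an identity of formal polynomials. The case $r=n$ is equivalence to a sum of univariate polynomials; for homogeneous $f$, it is equivalence to a diagonal form.

For forms of degree $d$ with $d!$ invertible, the problem is well understood through Harrison's theory of the center [6]. The case $p\le d$ falls outside this theory, and we know of no earlier polynomial time algorithm for it. We make two contributions:

- (i) We find a decomposition (1) over $\mathbb F_q$ with maximum $r$, in every characteristic (Theorem 11).
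- (ii) We compute the maximum $r$ when $A$ may have entries in the algebraic closure $\overline{\mathbb F}$ (Theorem 15).

The input is a black box which evaluates $f$ at points of any finite extension of $\mathbb F_q$. An arithmetic circuit provides such a box. "Polynomial time" means polynomial in $n$, $d$ and $\log q$. The algorithms are of Monte Carlo type.

### 1.1 Small characteristic

In characteristic 0, two sets of variables are separated in $f$ exactly when the mixed second derivatives vanish. One therefore has to block-diagonalize the Hessian matrix by congruence.

In characteristic 2, both $x^3+y^3$ and $x^2y$ have Hessian zero, yet only the first is a direct sum. Hasse derivatives of order $p^i$ recover the lost information. They are not additive in the direction of differentiation, however, so they do not directly yield linear equations.

### 1.2 Absolute decomposition

Passing to $\overline{\mathbb F}$ raises a second difficulty. Example 12 gives a polynomial of degree $p+1$ in $2m$ variables which has $m$ summands over $\overline{\mathbb F}$ and is indecomposable over every extension of degree at most $p^{m/2}$. We must therefore count the summands without constructing a field that contains their coefficients.

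### 1.3 Our approach

Any basis gives an additive substitute for a Hasse derivative: keep its values on the basis vectors and extend semilinearly. The resulting error is a sum of products of derivatives of lower order. We show that this error is harmless when the basis is compatible with certain trilinear maps built from those lower orders.

A compatible basis can be computed because the center of a family of trilinear maps is commutative. We thus alternate between choosing a basis and moving to higher orders. After $O(1+\log_p d)$ rounds, the problem has been reduced exactly to one about bilinear forms.

### 1.4 Comparison with previous decomposition algorithms

Saxena [12] turned Harrison's center into an algorithm for cubic forms. Huang, Lu, Ye and Zhang [7] treat higher degrees in characteristic 0 or larger than $d$. Kayal's algorithms [8] apply to circuits but require a nonzero Hessian determinant. Fedorchuk's criterion [5] is for smooth forms and also restricts the characteristic. Apolarity methods [4, 9] extend to characteristic $p$ for divided power polynomials, which is a different problem from (1). Koiran and Saha [10] decide equivalence to a sum of powers over $\mathbb C$ without constructing the decomposition.

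Several of our ingredients are known. The commutativity argument in Lemma 6 is Harrison's. Adjoint algebras and their self-adjoint idempotents were used by Wilson [13] to decompose bilinear maps, and Sections 2.2 and 2.3 follow that method. We also use Kayal's technique of finding linear dependencies by random evaluation [8]. The new parts are the reduction in Theorem 8 and the counting procedure in Section 5.

### 1.5 Future work

Our algorithms are limited to finite ground fields. It would be interesting to handle imperfect fields such as $\mathbb F_p(t)$, where $p$-th roots are not always available. One may also ask for a deterministic polynomial time algorithm when $f$ is sparse and of unbounded degree.

### 1.6 Organization of the paper

Section 2 collects facts on Hasse derivatives and bilinear forms. Section 3 proves the reduction, and Section 4 turns it into an algorithm. Section 5 deals with the algebraic closure.

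## 2 Preliminaries

Put $V=\overline{\mathbb F}^{\,n}$ and $L=\lfloor\log_p d\rfloor$. For a vector or matrix $a$, we write $a^{[i]}$ for the result of raising its entries to the power $p^i$. A map $\varphi$ is *$p^i$-linear* if it is additive and $\varphi(\lambda u)=\lambda^{p^i}\varphi(u)$.

A *decomposition over $K$* is a direct sum $V=V_1\oplus\cdots\oplus V_r$ of nonzero subspaces defined over $K$. It *splits* $f$ if $f(\sum_a v_a)=\sum_a f(v_a)$ for all $v_a\in V_a$. This is a restatement of (1).

We use two classical results.

- **Lang's theorem** [11]. If $\varphi$ is a bijective $p$-linear map of a finite-dimensional $\overline{\mathbb F}$-space, its fixed vectors form an $\mathbb F_p$-space, any basis of which is a basis of the whole space.
- **Structure of finite algebras** (Rónyai [3]). Given an associative algebra over a finite field, one can compute in Las Vegas polynomial time its radical and an explicit isomorphism of the quotient with a product of matrix algebras over finite fields. In particular, one can compute the primitive idempotents of a commutative algebra.

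Finite field extensions of polynomial degree, and embeddings between them, can also be constructed in randomized polynomial time by univariate factorization [2].

### 2.1 Hasse derivatives

For $u\in V$, define operators $D_u^{(a)}$ on $\overline{\mathbb F}[x]$ by $g(x+tu)=\sum_a t^aD_u^{(a)}g(x)$. They generate a commutative $\overline{\mathbb F}$-algebra $\mathcal D$. Set $\delta_i(u)=D_u^{(p^i)}$. We have
$$D^{(a)}_{\lambda u}=\lambda^aD^{(a)}_u,\qquad D^{(a)}_{u+v}=\sum_{b+c=a}D_u^{(b)}D_v^{(c)},\qquad D_u^{(a)}=\prod_i\frac{\delta_i(u)^{a_i}}{a_i!},\tag{2}$$
where the $a_i$ are the base $p$ digits of $a$. The last identity follows from Lucas's theorem. Note that $\delta_i(u)f=0$ for $i>L$.

For a subspace $U$, let $J_i(U)$ be the ideal of $\mathcal D$ generated by the $\delta_a(u)$ with $u\in U$ and $a\le i$. Put $J_{-1}(U)=0$ and $J(U)=\bigcup_iJ_i(U)$. By (2),
$$J_i(U+U')=J_i(U)+J_i(U').\tag{3}$$

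**Lemma 1.** *A decomposition splits $f$ if and only if $J(V_a)J(V_b)f=0$ for all $a\ne b$.*

*Proof.* Suppose it splits $f$, and let $u\in V_a$, $v\in V_b$. Then $f(x+tu+t'v)$ has no term involving both $t$ and $t'$, so $\delta_i(u)\delta_j(v)f=0$.

Suppose it does not split $f$. In coordinates compatible with the decomposition, some monomial of $f$ contains variables from two summands, say $x_1$ and $x_2$. Let $i$ and $j$ be positions of nonzero digits in their respective exponents. By Lucas's theorem, $\delta_i(e_1)\delta_j(e_2)$ does not annihilate this monomial. The monomials that it does not annihilate are sent to multiples of distinct monomials. Hence it does not annihilate $f$. ∎

### 2.2 Twisted bilinear forms

A *twisted form* is a map $B(u,v)=(u^{[i]})^TMv^{[j]}$ with $M\in M_n(\mathbb F_q)$ and $0\le i,j\le L$. A *system* is a finite set of twisted forms closed under exchanging the two arguments. A decomposition is *orthogonal* for the system if $B(V_a,V_b)=0$ for all $B$ and all $a\ne b$.

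The *radical* $R=\{u:B(u,V)=0\text{ for all }B\}$ is a subspace defined over $\mathbb F_q$. It is computed by linear algebra and extraction of $p$-th roots.

**Lemma 2.** *Let $C$ be a complement of $R$ defined over $\mathbb F_q$, and let $\mathbb F_q\subseteq K\subseteq\overline{\mathbb F}$. The maximum size of an orthogonal decomposition of $V$ over $K$ is $\dim R$ plus the corresponding maximum for $C$.*

*Proof.* Any orthogonal decomposition of $C$ can be completed by $\dim R$ lines of $R$.

Conversely, take an orthogonal decomposition of $V$ with projections $\pi_a$. Then
$$B(\pi_au,v)=B(\pi_au,\pi_av)=B(u,\pi_av),\tag{4}$$
so each $\pi_a$ preserves $R$. The nonzero images of the $V_a$ therefore form an orthogonal decomposition of $V/R\cong C$. At most $\dim R$ of the $V_a$ have image zero. ∎

Assume now that $R=0$. Let $\mathcal A_K$ be the set of $a\in M_n(K)$ for which there is $a^*\in M_n(K)$ with $B(au,v)=B(u,a^*v)$ for all $B,u,v$. In matrix terms, the conditions are
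$$(a^{[i]})^TM=M(a^*)^{[j]}.\tag{5}$$
They are $\mathbb F_p$-linear in $(a,a^*)$. The matrix $a^*$ is unique because $R=0$, and $a^{**}=a$ because the system is closed under exchange of arguments. Thus $\mathcal A_K$ is an $\mathbb F_p$-algebra with involution.

A *frame* in such an algebra is a family of nonzero, pairwise orthogonal, self-adjoint idempotents with sum 1. By (4), the projections of an orthogonal decomposition over $K$ form a frame of $\mathcal A_K$. Conversely, a frame gives an orthogonal decomposition, since $B(\pi_au,\pi_bv)=B(u,\pi_a\pi_bv)=0$.

### 2.3 Frames of maximum size

An involution of a matrix algebra over a field is *symplectic* if it is the adjoint map of an alternating bilinear form.

**Proposition 3.** *Let $\mathcal A$ be an $\mathbb F_p$-algebra with involution. Let $I=I^*$ be a nilpotent ideal such that $\mathcal A/I$ is a finite product $\prod_\alpha M_{r_\alpha}(K_\alpha)$, where the $K_\alpha$ are fields.*

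*The maximum size of a frame is a sum over the orbits of the involution on the factors. A fixed factor with symplectic involution contributes $r_\alpha/2$. Every other orbit contributes $r_\alpha$.*

*If $\mathcal A$ is finite, a frame of maximum size can be found in randomized polynomial time.*

*Proof.* Nonzero idempotents are not nilpotent, so a frame of $\mathcal A$ maps to a frame of the same size in $\mathcal A/I$.

Conversely, a frame $\bar\pi_1,\ldots,\bar\pi_r$ of the quotient can be lifted. Suppose $\pi_1,\ldots,\pi_{a-1}$ have been constructed, and put $g=1-\sum_{b<a}\pi_b$. Choose a lift $c\in g\mathcal Ag$ of $\bar\pi_a$. Then $h=cc^*$ is a self-adjoint lift in $g\mathcal Ag$, and $h^2-h\in I$. If $p^\nu$ is at least the nilpotency index of $I$, then
$$h^{2p^\nu}-h^{p^\nu}=(h^2-h)^{p^\nu}=0.$$
We take $\pi_a=h^{p^\nu}$. At the end, $1-\sum_a\pi_a$ is an idempotent of $I$, hence zero.

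We may thus assume $I=0$. Any frame can be refined by the central idempotents of the orbits, so we treat each orbit separately. If two factors are exchanged, a frame amounts to a complete family of orthogonal idempotents in one of them. The maximum is $r_\alpha$, attained by the diagonal matrix units.

Now consider a fixed factor $M_r(K)$, and let $\kappa$ be the restriction of the involution to $K$. By the Skolem–Noether theorem, $a^*=S^{-1}\kappa(a)^TS$ for an invertible $S$, which can be found by linear algebra. Since $a^{**}=a$, we have $\kappa(S)^T=\lambda S$ for a scalar $\lambda$. Frames correspond to orthogonal decompositions for $\beta(u,v)=\kappa(u)^TSv$.

Split off lines $Kz$ with $\beta(z,z)\ne0$ for as long as possible. What remains is alternating, and is an orthogonal sum of hyperbolic planes. If a plane occurs, then $\kappa$ is the identity and $\lambda=-1$. There are three cases.

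- Only lines occur. We have $r$ summands, which is optimal.
- Only planes occur. The involution is symplectic. We have $r/2$ summands, which is optimal because every summand has even dimension.
- Both occur. Then $p=2$, and we use Albert's diagonalization [1]. If $\beta(z,z)=c\neq0$ and $u,v$ span one of the planes with $\beta(u,v)=1$, the vectors $z+u$, $z+cv$, $z+u+cv$ are pairwise orthogonal and each has norm $c$. Repeating this replacement gives $r$ lines.

In the finite case, $I$ can be taken to be the radical. Every step is then effective by Rónyai's algorithms. ∎

## 3 The decomposition problem

The next two examples illustrate what goes wrong in small characteristic.

**Example 4.** Over $\mathbb F_2$, the cubics $x^3+y^3$, $x^2y+xy^2$ and $x^2y$ all have Hessian zero. The first is a direct sum. The second is not a direct sum over $\mathbb F_2$: it has three distinct rational linear factors, whereas a sum of two independent cubes has one. Over $\mathbb F_4=\mathbb F_2(\omega)$, it equals $(x+\omega y)^3+(x+\omega^2y)^3$. The third is neither squarefree nor a cube, so it is not a direct sum over any extension.

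**Example 5.** For $p=2$, we have $\delta_1(u+v)=\delta_1(u)+\delta_1(v)+\delta_0(u)\delta_0(v)$. If $f=x_1x_2x_3$, then $\delta_1(u)\delta_0(e_3)f=u_1u_2$. The maps $(u,v)\mapsto\delta_i(u)\delta_j(v)f$ of Lemma 1 are therefore not biadditive in general.

### 3.1 Review of Harrison's center

Let $\mathcal T$ be a set of maps $V^3\to\overline{\mathbb F}[x]$, closed under permutation of the arguments. Assume that each map is $p^i$-linear, $p^j$-linear and $p^k$-linear in its three arguments, for some $i,j,k$ depending on the map.

Its *radical* is the subspace $N=\{u:T(u,V,V)=0\text{ for all }T\in\mathcal T\}$. All the maps descend to $V/N$. Its *center* is
$$Z=\{a\in\operatorname{End}(V/N):\ T(au,v,w)=T(u,av,w)=T(u,v,aw)\text{ for all }T,u,v,w\}.$$
A decomposition is *$\mathcal T$-orthogonal* if $T(V_a,V_b,V)=0$ for all $T$ and all $a\ne b$.

The primitive idempotents of $Z$ will be called *atoms*. A *central basis* of $V$ consists of a basis of $N$ together with lifts of bases of the images of the atoms. Part (i) below justifies this definition. If $\mathcal T$ is empty, then $N=V$ and every basis is central.

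**Lemma 6.**

- (i) *$Z$ is a commutative ring with at most $n$ atoms, and $V/N$ is the direct sum of their images.*
- (ii) *For any central basis and any $\mathcal T$-orthogonal decomposition, each $V_a+N$ is spanned by basis vectors.*

*Proof.* For $a,b\in Z$,
$$T(abu,v,w)=T(bu,av,w)=T(u,av,bw)=T(au,v,bw)=T(bau,v,w).$$
The radical on $V/N$ is zero, so $ab=ba$. It follows that $Z$ is closed under products as well as sums. Its idempotents are commuting projections of a space of dimension at most $n$. They form a Boolean algebra with at most $n$ atoms, which proves (i).

For (ii), the projections satisfy $T(\pi_au,v,w)=T(\pi_au,\pi_av,w)=T(u,\pi_av,w)$, and likewise for the third argument. So $\pi_a$ preserves $N$ and induces an idempotent of $Z$. This idempotent is a sum of atoms, and its image is $(V_a+N)/N$. ∎

### 3.2 Reduction to bilinear forms

Given a basis $\mathfrak B$ of $V$, define for $u=\sum_{b\in\mathfrak B}u_bb$ the operator
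$$s_i(u)=\sum_{b\in\mathfrak B}u_b^{p^i}\,\delta_i(b).$$
It is $p^i$-linear in $u$ and lies in $J_i(V)$. Unlike $\delta_i(u)$, it depends on the basis.

**Lemma 7.** *If $U$ is spanned by vectors of $\mathfrak B$ and $u\in U$, then $s_i(u)-\delta_i(u)\in J_{i-1}(U)^2$.*

*Proof.* By (2), $\delta_i(u)$ is the sum of the products $\prod_bu_b^{a_b}D_b^{(a_b)}$ over all $(a_b)_{b\in\mathfrak B\cap U}$ with $\sum_ba_b=p^i$. The terms with a single nonzero $a_b$ add up to $s_i(u)$. Every other term has at least two factors with $0<a_b<p^i$, and each such factor lies in $J_{i-1}(U)$. ∎

In particular, if $V_a+N$ is spanned by basis vectors, then (3) gives
$$s_i(u)\in\delta_i(u)+J_{i-1}(V_a)+J_{i-1}(N)^2\qquad\text{for all }u\in V_a.\tag{6}$$

The reduction proceeds as follows.

1. Set $\mathcal T=\emptyset$.
2. For $t=0,1,\ldots,3L$, choose a central basis for the current $\mathcal T$. Using the operators $s_i$ of this basis, add to $\mathcal T$ the maps
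$$T_{ijk}(u,v,w)=s_i(u)s_j(v)s_k(w)f\qquad(i+j+k=t,\ \ 0\le i,j,k\le L).$$
3. Choose a central basis for the final $\mathcal T$. Using this basis, set
$$B_{ij}(u,v)=s_i(u)s_j(v)f\qquad(0\le i,j\le L).$$

Maps added in one round are left unchanged when the basis changes in later rounds. The set $\mathcal T$ is always closed under permutation of the arguments.

**Theorem 8.** *A decomposition of $V$ splits $f$ if and only if it is orthogonal for the final $\mathcal T$ and satisfies $B_{ij}(V_a,V_b)=0$ for all $i,j$ and all $a\ne b$.*

*Proof.* Let $\mathcal T_t$ be the set at the start of round $t$, and let $N_t$ be its radical. The final set is $\mathcal T_{3L+1}$. We prove two statements by induction on $t$:

- (a) $J_i(N_t)J_j(V)J_k(V)f=0$ whenever $i+j+k<t$.
- (b) Every decomposition that splits $f$ is $\mathcal T_t$-orthogonal.

Both are trivial for $t=0$. Assume that they hold for $t$, and let $i+j+k=t$. We may suppose $i,j,k\le L$, since derivatives of higher index annihilate $f$.

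For (a), let $u\in N_{t+1}\subseteq N_t$ and $v,w\in V$. The basis of round $t$ contains a basis of $N_t$. By Lemma 7, applied to $N_t$ and to $V$, the difference
$$\delta_i(u)\delta_j(v)\delta_k(w)-s_i(u)s_j(v)s_k(w)$$
lies in
$$J_{i-1}(N_t)J_j(V)J_k(V)+J_i(N_t)J_{j-1}(V)J_k(V)+J_i(N_t)J_j(V)J_{k-1}(V).$$
This ideal annihilates $f$ by induction. Therefore $\delta_i(u)\delta_j(v)\delta_k(w)f=T_{ijk}(u,v,w)=0$. Generators with smaller index sum are covered by the induction hypothesis. This proves (a) for $t+1$.

For (b), take a decomposition that splits $f$. It is $\mathcal T_t$-orthogonal, so by Lemma 6, relation (6) holds for the basis of round $t$ with $N=N_t$. For $u\in V_a$ and $v\in V_b$ with $a\ne b$, we obtain
$$s_i(u)s_j(v)s_k(w)\in\bigl(J_i(V_a)+J_{i-1}(N_t)\bigr)\bigl(J_j(V_b)+J_{j-1}(N_t)\bigr)J_k(V).$$
Expand the product. The term containing $J_i(V_a)J_j(V_b)$ annihilates $f$ by Lemma 1. The other three annihilate $f$ by (a) for $t$. Thus $T_{ijk}(u,v,w)=0$, and the induction is complete.

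Let $N$ be the final radical. By (a), and because $\delta_i(u)f=0$ for $i>L$,
$$J(N)J(V)J(V)f=0.\tag{7}$$

By (b), it remains to consider decompositions that are orthogonal for the final $\mathcal T$. For any such decomposition, (6) holds for the basis of step 3. Let $u\in V_a$ and $v\in V_b$ with $a\ne b$. Multiply the expressions (6) for $s_i(u)$ and $s_j(v)$, and apply the result to $f$. The terms involving $J(N)^2$ vanish by (7). Hence
$$B_{ij}(u,v)-\delta_i(u)\delta_j(v)f\ \in\ \bigl(J_{i-1}(V_a)J_j(V_b)+J_i(V_a)J_{j-1}(V_b)\bigr)f.\tag{8}$$

If the decomposition splits $f$, then (8) and Lemma 1 give $B_{ij}(u,v)=0$. Conversely, suppose all the $B_{ij}(V_a,V_b)$ vanish. Induction on $i+j$ in (8) gives $\delta_i(u)\delta_j(v)f=0$ for all $i,j$. The decomposition then splits $f$ by Lemma 1. ∎

We also obtain a version of Harrison's uniqueness theorem in every positive characteristic.

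**Corollary 9.** *Suppose that no line $\ell\subseteq V$ satisfies $J(\ell)J(V)^2f=0$. Then, over each field $K$ between $\mathbb F_q$ and $\overline{\mathbb F}$, there is a unique finest decomposition that splits $f$.*

*Proof.* By (7), $N=0$. The projections of all splitting decompositions thus lie in $Z$ and commute. Any two such decompositions have a common refinement, which splits $f$ by Lemma 1. ∎

## 4 Randomized decomposition algorithm

The algorithm over $\mathbb F_q$ has three steps.

1. Carry out the reduction of Section 3.2, and convert its output into a system of twisted forms.
2. Split off the radical of this system, and compute $\mathcal A_{\mathbb F_q}$ on a complement by solving (5).
3. Find a frame of maximum size. Output its images together with a decomposition of the radical into lines.

Step 1 needs some care. The maps $T_{ijk}$ and $B_{ij}$ take values in a space of exponential dimension. Moreover, we want to avoid constructing a common field of definition for all the vectors of a central basis.

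**Proposition 10.** *From a black box for $f$, one can compute in randomized polynomial time a system of twisted forms whose orthogonal decompositions over $\overline{\mathbb F}$ are exactly those that split $f$.*

*Proof.* We keep the basis stable under the Frobenius map $\sigma:\lambda\mapsto\lambda^q$, starting from the standard basis $e_1,\ldots,e_n$. Each $\sigma$-orbit of size $c\le n$ is stored over its own field $\mathbb F_{q^c}$.

The span of each orbit is defined over $\mathbb F_q$. To find the coordinates of $e_a$, we first decompose it among these spans over $\mathbb F_q$, and then work within each orbit. In this way $s_i(e_a)$ is written as a sum of operators defined over $\mathbb F_q$, one for each orbit. In particular, $T_{ijk}(e_a,e_b,e_c)\in\mathbb F_q[x]$.

*Evaluation.* Fix an extension $E$ of $\mathbb F_q$ with $|E|>d$, and let $x\in E^n$. For basis vectors $b,b',b''$, the value of $\delta_i(b)\delta_j(b')\delta_k(b'')f$ at $x$ is the coefficient of $t_1^{p^i}t_2^{p^j}t_3^{p^k}$ in
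$$f(x+t_1b+t_2b'+t_3b'').$$
It is obtained by interpolation from $(d+1)^3$ queries.

For a fixed triple of orbits, all this takes place in an extension of $E$ of degree at most $n^3$. The total contribution of that triple to $T_{ijk}(e_a,e_b,e_c)(x)$ lies in $E$. Adding the contributions evaluates $T_{ijk}$ in polynomial time. The same applies to $B_{ij}$.

*Passing to scalar forms.* Write $T_{ijk}=\sum_\mu T_\mu x^\mu$, and identify each $T_\mu$ with its array in $\mathbb F_q^{n^3}$. Radicals, centers and orthogonality depend only on the span $W$ of these arrays. It suffices to find a basis of $W$.

Evaluate the array of $T_{ijk}$ at $n^3$ independent random points of $E^n$. Suppose the values obtained so far do not span $W\otimes E$. Some linear functional vanishes on them but not on $W$, and applying it to $T_{ijk}$ gives a nonzero polynomial of degree at most $d$. By the Schwartz–Zippel lemma, the next value enlarges the span with probability at least $1-d/|E|$.

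We therefore obtain $W\otimes E$ except with probability at most $n^3d/|E|$. Its reduced echelon basis is a basis of $W$. The maps $B_{ij}$ are handled in the same way. There are at most $2(L+1)^3$ maps in all, so choosing $|E|\ge2(L+1)^3n^3d/\varepsilon$ bounds the total error by $\varepsilon$.

*Choosing the next basis.* The radical $N$ is found by linear algebra over $\mathbb F_q$. For each $c$, the ring $Z_c$ of elements of $Z$ defined over $\mathbb F_{q^c}$ is the solution space of an $\mathbb F_p$-linear system.

The map $\sigma$ permutes the at most $n$ atoms, so each atom lies in some $Z_c$ with $c\le n$. Consequently, a primitive idempotent of $Z_c$ is an atom exactly when it stays primitive in $Z_{cc'}$ for every $c'\le n$. This lets us list the orbits of atoms in polynomial time.

For each orbit, of size $c$ say, take one atom and choose vectors of $\mathbb F_{q^c}^n$ lifting a basis of its image. Add all their conjugates. Together with a basis of $N$ over $\mathbb F_q$, these vectors form a $\sigma$-stable central basis.

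*Output.* Return the scalar forms obtained from the $B_{ij}$, the slices $T(\cdot,\cdot,e_c)$ of the scalar trilinear maps, and the forms obtained from these by exchanging arguments. By Theorem 8, this system has the required property. ∎

**Theorem 11.** *Over every finite field $\mathbb F_q$, the above algorithm finds in randomized polynomial time a decomposition (1) over $\mathbb F_q$ with the maximum number of summands.*

*Proof.* By Proposition 10, it suffices to find an orthogonal decomposition of maximum size over $\mathbb F_q$. Lemma 2 reduces this to the case of zero radical, where such decompositions are the frames of $\mathcal A_{\mathbb F_q}$. This algebra has dimension at most $n^2\log_pq$ over $\mathbb F_p$, and Proposition 3 applies. ∎

Black boxes for the summands $f_a$ are obtained by restricting $f$ to the subspaces $V_a$.

## 5 Decomposition over the algebraic closure

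Running the previous algorithm over extensions of polynomial degree does not solve the absolute problem.

**Example 12.** Let $m\ge2$, and let $A\in GL_m(\mathbb F_p)$ be the companion matrix of a generator $\alpha$ of $\mathbb F_{p^m}^\times$. Put $\varphi(y)=Ay^{[1]}$ and
$$f(x,y)=x^Ty+x^T\varphi(y).$$
By Lang's theorem, the fixed space $\Phi$ of $\varphi$ contains a basis. Using this basis for $y$ and the dual basis for $x$ gives $f=\sum_{i=1}^mx_i(y_i+y_i^p)$.

Now suppose that $f$ splits into at least two summands over $\mathbb F_{p^c}$. For $u=(x,y)$ and $v=(x',y')$,
$$\delta_0(u)\delta_0(v)f=x^Ty'+x'^Ty,\qquad\delta_0(u)\delta_1(v)f=x^T\varphi(y').$$
The left and right radicals of the second form are the $y$-space and the $x$-space. As in (4), the projections preserve both, so $V_a=X_a\oplus Y_a$. The first form pairs $X_a$ perfectly with $Y_a$. Thus $Y_a$ is nonzero and is the annihilator of the other $X_b$. The second form then gives $\varphi(Y_a)=Y_a$.

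Since $\varphi^c(y)=A^cy^{[c]}$ and $Y_a$ is defined over $\mathbb F_{p^c}$, we have $A^cY_a=Y_a$. By Lang's theorem, $Y_1\cap\Phi$ is a proper nonzero $\mathbb F_p$-subspace of $\Phi$, and it is stable under $A^c$. The characteristic polynomial of $A^c$ is therefore reducible over $\mathbb F_p$. So $\alpha^c$ lies in a proper subfield of $\mathbb F_{p^m}$, which forces $c>p^{m/2}$.

We will determine the structure of $\mathcal A_{\overline{\mathbb F}}$ from linear spans, which remain defined over small fields.

**Lemma 13.** *Given matrices $M_0,\ldots,M_\ell$ over a finite field $F$, one can compute in polynomial time a basis over $F$ of the $\overline{\mathbb F}$-span of*
$$G=\Bigl\{z\in\overline{\mathbb F}^{\,h}:\sum_iM_iz^{[i]}=0\Bigr\}.$$

*Proof.* Introduce unknowns $z_0,\ldots,z_\ell$ with $z_{i+1}=z_i^{[1]}$. Linear projection commutes with taking spans, so we may assume that the system has the form $\lambda(z)=\varphi(z)$, with $\lambda$ linear and $\varphi$ $p$-linear.

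Starting from the whole space, repeatedly replace $W$ by
$$W\cap\lambda^{-1}(\varphi W)\cap\varphi^{-1}(\lambda W).$$
These subspaces are defined over $F$ and contain $G$. The dimension drops until we reach a subspace $W$ with $\lambda W=\varphi W$. Call this common image $Y$. We claim that $G$ spans $W$.

If $Y=0$, then $G=W$. Otherwise, consider the subspaces $W'\subseteq W$ of dimension $\dim Y$ that are complementary to the kernels of both $\lambda|_W$ and $\varphi|_W$. They form a nonempty open subset of the Grassmannian, so together they span $W$. On each of them, $(\lambda|_{W'})^{-1}\varphi$ is bijective and $p$-linear. Its fixed vectors lie in $G$ and span $W'$ by Lang's theorem. ∎

**Lemma 14.** *A unital subring $\mathcal R\subseteq M_r(\overline{\mathbb F})$ that spans $M_r(\overline{\mathbb F})$ is conjugate to $M_r(K)$ for some subfield $K$ of $\overline{\mathbb F}$.*

*Proof.* Finitely many elements of $\mathcal R$ already span, and together with 1 they generate a finite ring $\mathcal R_0$. Each nonzero ideal of $\mathcal R_0$ spans a nonzero ideal of $M_r(\overline{\mathbb F})$, hence spans everything. So the product of two nonzero ideals is nonzero, and Wedderburn's theorems give $\mathcal R_0\cong M_{r'}(K_0)$.

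The center $K_0$ consists of scalars. The map $\mathcal R_0\otimes_{K_0}\overline{\mathbb F}\to M_r(\overline{\mathbb F})$ is a surjection from a simple algebra, so $r'=r$. After conjugation, $\mathcal R$ thus contains the standard matrix units. It follows that $\mathcal R=M_r(K)$ for a unital subring $K$ of $\overline{\mathbb F}$. Every such subring is a field. ∎

**Theorem 15.** *The maximum number of summands in a decomposition (1) over $\overline{\mathbb F}$ can be computed in randomized polynomial time.*

*Proof.* Apply Proposition 10 and Lemma 2. It remains to find the maximum size of a frame of $\mathcal A=\mathcal A_{\overline{\mathbb F}}$, for a system with zero radical.

Identify $\mathcal A$ with the set of pairs $(a,a^*)$ in $M_n(\overline{\mathbb F})\times M_n(\overline{\mathbb F})^{\mathrm{op}}$. By (5) and Lemma 13, we can compute its span $S$. This is an algebra defined over $\mathbb F_q$, of dimension at most $2n^2$. Exchanging the two components is a linear involution of $S$ that extends $*$.

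Apply Rónyai's algorithm to the $\mathbb F_q$-points of $S$. Composing each simple quotient with the $\mathbb F_q$-embeddings of its center in $\overline{\mathbb F}$ gives all the irreducible representations
$$\rho_\alpha:S\to M_{r_\alpha}(\overline{\mathbb F}).$$
Each is defined over an extension of degree at most $2n^2$.

Let $P_\alpha=\mathcal A\cap\ker\rho_\alpha$. Since $\mathcal A$ spans $S$, Lemma 14 gives $\mathcal A/P_\alpha\cong M_{r_\alpha}(K_\alpha)$. In particular, $P_\alpha$ is a maximal ideal. The intersection $I$ of the $P_\alpha$ equals $\mathcal A\cap\operatorname{rad}S$, so it is nilpotent and stable under $*$. By the Chinese remainder theorem, $\mathcal A/I$ is the product of the $\mathcal A/P_\alpha$ over the *distinct* ideals $P_\alpha$. To apply the formula of Proposition 3, we need three tests.

1. *Whether $P_\alpha=P_\beta$.* Add the linear equations $\rho_\alpha=0$ to (5), and compute the span of $P_\alpha$ by Lemma 13. By maximality, $P_\alpha=P_\beta$ exactly when $\rho_\beta$ vanishes on this span.

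2. *Whether $P_\alpha^*=P_\beta$.* Apply the same test to the map $s\mapsto\rho_\beta(s^*)$.

3. *Whether a fixed factor is symplectic.* This holds exactly when there is a nonzero alternating matrix $\Omega$ over $\overline{\mathbb F}$ such that
$$\rho_\alpha(s)^T\Omega=\Omega\,\rho_\alpha(s^*)\qquad\text{for all }s\in S,$$
which is a linear system in $\Omega$. Indeed, if the factor is symplectic, the Gram matrix of its alternating form is a solution. Conversely, the kernel of a nonzero solution is invariant under $\rho_\alpha(S)$, so $\Omega$ is invertible. The involution of the factor is then $a\mapsto\Omega^{-1}a^T\Omega$. It fixes scalars, and its defining form is proportional to $\Omega$, hence alternating.

Each test involves at most two representations and takes place in an extension of degree at most $4n^4$. The formula of Proposition 3 uses only the integers $r_\alpha$ and the outcomes of these tests. It can therefore be evaluated in polynomial time. ∎

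**Corollary 16.** *In every positive characteristic, one can decide in randomized polynomial time whether $f$ is equivalent to a sum of univariate polynomials, both over $\mathbb F_q$ and over $\overline{\mathbb F}$. For a form of degree $d$, this decides equivalence to a diagonal form $c_1x_1^d+\cdots+c_nx_n^d$.*

*Proof.* Check whether the maximum in Theorem 11, respectively Theorem 15, equals $n$. ∎

## References

[1] A. A. Albert. Symmetric and alternate matrices in an arbitrary field, I. *Trans. Amer. Math. Soc.* 43, 1938.

[2] E. R. Berlekamp. Factoring polynomials over large finite fields. *Math. Comp.* 24, 1970.

[3] L. Rónyai. Computing the structure of finite algebras. *J. Symbolic Comput.* 9, 1990.

[4] W. Buczyńska, J. Buczyński, J. Kleppe and Z. Teitler. Apolarity and direct sum decomposability of polynomials. *Michigan Math. J.* 64, 2015.

[5] M. Fedorchuk. Direct sum decomposability of polynomials and factorization of associated forms. *Proc. London Math. Soc.* 120, 2020.

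[6] D. K. Harrison. A Grothendieck ring of higher degree forms. *J. Algebra* 35, 1975.

[7] H.-L. Huang, H. Lu, Y. Ye and C. Zhang. On centres and direct sum decompositions of higher degree forms. *Linear and Multilinear Algebra* 70, 2022.

[8] N. Kayal. Efficient algorithms for some special cases of the polynomial equivalence problem. *SODA*, 2011.

[9] J. Kleppe. *Additive splittings of homogeneous polynomials.* PhD thesis, University of Oslo, 2005.

[10] P. Koiran and S. Saha. Absolute reconstruction for sums of powers of linear forms: degree 3 and beyond. *Computational Complexity* 32, 2023.

[11] S. Lang. Algebraic groups over finite fields. *Amer. J. Math.* 78, 1956.

[12] N. Saxena. *Morphisms of rings and applications to complexity.* PhD thesis, IIT Kanpur, 2006.

[13] J. B. Wilson. Finding central decompositions of $p$-groups. *J. Group Theory* 12, 2009.
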